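# Coalgebroids and oplax actions without opmonadic-friendliness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abud Alcalá proved that in an opmonadic-friendly autonomous monoidal bicategory, an opmonadic arrow $I\to R^\circ$ induces an equivalence between opmonoidal arrows $R^\circ R\to S^\circ S$ and oplax actions of $R$ on $S$. We drop friendliness and determine exactly what remains. The comparison functor is always fully faithful, and its image consists of the oplax actions that preserve one coequaliser and one epimorphism. Neither condition is automatic: for a finite-dimensional algebra $R$, in the bicategory of modules with reversed cells, the comparison is an equivalence if and only if $R$ is separable. We also prove that opmonadicity is necessary for algebras and for enriched categories, and we extend the equivalence to the skew monoidale of an arbitrary opmonoidal monad. Finally, the three notions of comodule for an opmonoidal arrow agree without any friendliness.

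## 1. Motivation and Historical Context

Takeuchi's coalgebroids [Ta87] isolate the comultiplicative half of a bialgebroid. For $k$-algebras $R$ and $S$, an $R|S$-coalgebroid amounts to a cocontinuous opmonoidal functor from $R$-bimodules to $S$-bimodules, and bialgebroids are the monads among these [Sz03, Sz05]. Day and Street [DS04] moved this description to monoidal bicategories, where bimodules give way to the enveloping monoidale $R^\circ R$ of a biduality $R\dashv R^\circ$.

Szlachányi [Sz12] then described bialgebroids by skew monoidal structures on one-sided modules, and Lack and Street [LS12] proved a bicategorical version. The counterpart for coalgebroids is due to Abud Alcalá. An arrow $i\colon I\to R$ with a right adjoint $i^*$ makes $R$ a skew monoidale with product $i^*1$. The opposite adjunction $i_\circ\dashv i^\circ$ gives an opmonoidal arrow $j=i_\circ1\colon R\to R^\circ R$. Restricting along $j$ and transposing defines a functor
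$$\Phi_S\colon \mathsf{OpMon}(R^\circ R,S^\circ S)\longrightarrow \mathsf{OplaxAct}(R;S).$$

**Theorem 1.1** ([A18a, Theorem 2.1 and Corollary 6.11]). *If $\mathcal M$ is opmonadic-friendly and $i_\circ$ is opmonadic, then $\Phi_S$ is an equivalence.*

Here *opmonadic-friendly* means that tensoring with objects preserves opmonadic arrows, and that composition on both sides preserves the reflexive coequalisers that exist in the hom categories. The first requirement is automatic in an autonomous monoidal bicategory. The second is a real restriction. It appears in [LS12, Theorem 5.2] and is retained in the sequel [A18b]. This paper asks how much of the hypotheses of Theorem 1.1 is needed.

## 2. Aim and Structure

Write $g=i^\circ1$ for the right adjoint of $j$, $n\colon I\to R^\circ R$ for the unit of the biduality, and $\epsilon\colon ii^*\to1_R$ for the counit of $i\dashv i^*$. The transpose $D\colon R\to S^\circ S$ of an oplax action carries a canonical action of the monad $gj$. When $j$ is opmonadic, $D$ therefore extends to an arrow $C_D\colon R^\circ R\to S^\circ S$. Our main result, proved as Theorem 6.1, says when this arrow is opmonoidal.

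**Theorem 2.1.** *Let $\mathcal M$ be any autonomous monoidal bicategory and let $i_\circ$ be opmonadic. Then $\Phi_S$ is fully faithful, and for an oplax action with transpose $D$ the following are equivalent.*

1. *The action lies in the essential image of $\Phi_S$.*
2. *The fork $C_Djgjgn\rightrightarrows C_Djgn\to C_Dn$ is a coequaliser, and $D\epsilon$ is an epimorphism.*

Friendliness implies (2), so Theorem 1.1 follows. The implication (1)⇒(2) says that opmonoidal arrows have these preservation properties even when other arrows do not.

One might hope that (2) always holds. It does not, even in a familiar bicategory. Let $\mathsf{Mod}_k$ be the bicategory of $k$-algebras and bimodules, and let $\mathsf{Mod}_k^{\rm co}$ be the result of reversing its cells.

**Theorem 2.2.** *Let $R$ be a finite-dimensional algebra over a field $k$, and let $i\colon k\to R$ be the module $\operatorname{Hom}_k(R,k)$. In the autonomous monoidal bicategory $\mathsf{Mod}_k^{\rm co}$, the arrow $i$ is a left adjoint and $i_\circ$ is opmonadic. The following are equivalent.*

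1. *$\Phi_S$ is an equivalence for every $S$.*
2. *$\Phi_k$ is an equivalence.*
3. *$R$ is separable.*

The opmonadicity hypothesis is necessary in the standard examples.

**Theorem 2.3.** *Let $\mathcal M$ be $\mathsf{Mod}_k$ for a commutative ring $k$, or $\mathcal V\text{-}\mathsf{Prof}$ for a complete and cocomplete symmetric monoidal closed category $\mathcal V$. For a left adjoint $i\colon I\to R$ the following are equivalent.*

1. *$i_\circ$ is opmonadic.*
2. *$\Phi_S$ is an equivalence for every $S$.*
3. *$\Phi_S$ reflects isomorphisms for every $S$.*

We deduce Theorem 2.1 from a result with no bidualities in it, Theorem 5.3. That result also reaches beyond the product $i^*1$, which is the skew monoidal structure belonging to the identity monad on $R^\circ R$.

**Theorem 2.4.** *Let $\mathcal M$ be opmonadic-friendly, with reflexive coequalisers in its hom categories, and let $i_\circ$ be opmonadic. Let $B$ be an opmonoidal monad on $R^\circ R$ with Eilenberg–Moore object $E_B$, and let $R_B$ be the associated skew monoidal structure on $R$. For every biduality $S\dashv S^\circ$,*
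$$\mathsf{OpMon}(E_B,S^\circ S)\simeq\mathsf{OplaxAct}(R_B;S).$$

The comodule theorem [A18a, Theorem 2.3] assumes friendliness and the opmonadicity of both $i$ and $i_\circ$. Two of these three hypotheses can be deleted.

**Theorem 2.5.** *Let $\mathcal M$ be any autonomous monoidal bicategory, let $i$ be opmonadic, and let $C\colon R^\circ R\to S^\circ S$ be opmonoidal. The following form equivalent categories.*

1. *Comodules $R\to S$ for $C$.*
2. *Morphisms of oplax actions $R\to S$ from $i^*1$ to $\Phi_S(C)$.*
3. *Comodules $I\to S$ for the underlying comonad of $\Phi_S(C)$.*

Sections 3 and 4 fix notation and introduce normalising arrows. Section 5 proves the general theorem. Theorems 2.1–2.4 are proved in Section 6, and Theorem 2.5 in Section 7. The technique of extending an arrow by means of a canonical action comes from [LS12] and [A18a, Lemma 5.8].

## 3. Background, Notation, and Conventions

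### Monoidal Bicategories

By coherence [GPS95] we treat $\mathcal M$ as a Gray monoid. Juxtaposition of objects denotes their tensor product, and so does juxtaposition with an identity written $1$, as in $i_\circ1$. Other juxtapositions of arrows and cells denote horizontal composition. The symbol $\circ$ denotes vertical composition.

We write arrows as terms. For instance, the product of a monoidale $E$ is $X\otimes Y$ and its unit is $n$. The term $C(jx\otimes jy)$ denotes the evident composite $MM\to EE\to E\to N$. Cells are written by components, and taking a component at a term means whiskering.

Each variable occurs once in each term, and variables are never permuted. We suppress the coherent interchange isomorphisms between substitutions into different slots. We also suppress the constraints of monoidales and pseudoactions [La00]. Every equation below is thus an equation of pasting composites, and "naturality" is the interchange law for cells.

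### Opmonadicity

Let $j\colon M\to E$ have a right adjoint $g$, with unit $\eta$ and counit $\varepsilon$. It is *opmonadic* if $\mathcal M(j,N)$ is monadic for every $N$. The cells $\varepsilon jg$, $jg\varepsilon$ and $\varepsilon$ form a reflexive fork
$$jgjg\rightrightarrows jg\to1_E.\tag{3.1}$$
For $C\colon E\to N$ and an arrow $F$ into $E$, we say that $C$ is *exact at $F$* if $CjgjgF\rightrightarrows CjgF\to CF$ is a coequaliser.

We use the following standard parts of Beck's theory [ML97, VI.7].

* **(B1)** The fork (3.1) composed with an arrow of the form $jw$ is a split coequaliser.
* **(B2)** If $C$ is exact at $1_E$, then $\xi\mapsto\xi j$ is a bijection from cells $C\to C'$ to $gj$-equivariant cells $Cj\to C'j$.
* **(B3)** If $j$ is opmonadic, every $C$ is exact at $1_E$. Moreover, every arrow $M\to N$ with an action of $gj$ is isomorphic to one of the form $(Cj,C\varepsilon j)$.
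* **(B4)** A conservative right adjoint is monadic if its domain has reflexive coequalisers and it preserves them.

### Bidualities

A biduality $R\dashv R^\circ$ has a unit $n\colon I\to R^\circ R$ and a counit $e\colon RR^\circ\to I$. The monoidale $R^\circ R$ has product $1e1$. It acts on $R$ by the pseudoaction $e1$, which we write $x\cdot X$. There are pseudonatural equivalences
$$\mathcal M(RA,B)\simeq\mathcal M(A,R^\circ B),\qquad \mathcal M(AR^\circ,B)\simeq\mathcal M(A,BR).$$
Hence tensoring with $R$ on the left, or with $R^\circ$ on the right, preserves opmonadic arrows.

Call $R$ *admissible* if it has a right bidual and tensoring with $R$ on the right also preserves opmonadic arrows. This holds when $R$ has biduals on both sides. So every object of an autonomous $\mathcal M$ is admissible, as is every object with a right bidual in an opmonadic-friendly $\mathcal M$.

## 4. Skew Monoidales and Normalising Arrows

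### Opmonoidal Arrows

A *right skew monoidale* $M$ has a product $x\odot y$, a unit $u$, and cells
$$\alpha\colon x\odot(y\odot z)\to(x\odot y)\odot z,\qquad\lambda\colon x\to u\odot x,\qquad\rho\colon x\odot u\to x.$$
These satisfy the pentagon and the equations
$$\rho\circ\alpha=1\odot\rho,\qquad(\rho\odot1)\circ\alpha\circ(1\odot\lambda)=1,\qquad\alpha\circ\lambda=\lambda\odot1,\qquad\rho_u\circ\lambda_u=1.\tag{4.1}$$
Put $Tx=u\odot x$ and
$$\sigma_{x,y}=(\rho_x\odot1)\circ\alpha_{x,u,y}\colon x\odot Ty\to x\odot y.$$
Then $T$ is a monad with unit $\lambda$ and multiplication $\mu_y=\sigma_{u,y}$ [Sz12, Section 2].

Let $N$ be a monoidale. An *opmonoidal arrow* $D\colon M\to N$ has cells $D^2\colon D(x\odot y)\to Dx\otimes Dy$ and $D^0\colon Du\to n$. For cells $b\colon Dw\to F$ and $b'\colon Dw'\to F'$ write
$$b*b'=(b\otimes b')\circ D^2_{w,w'}\colon D(w\odot w')\to F\otimes F'.$$
In this notation the axioms are
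$$((b*b')*b'')\circ D\alpha=b*(b'*b''),\tag{O1}$$
$$b*D^0=b\circ D\rho,\tag{O2}$$
$$(D^0*b)\circ D\lambda=b.\tag{O3}$$
It is enough to impose them for identity cells $b,b',b''$. *Opmonoidal cells* are those that commute with $D^2$ and $D^0$. We obtain a category $\mathsf{SkOpMon}(M,N)$, written $\mathsf{OpMon}(M,N)$ when $M$ is a monoidale.

An *oplax action* is an arrow $a\colon SM\to S$ with cells $a(s,x\odot y)\to a(a(s,x),y)$ and $a(s,u)\to s$ satisfying the analogues of (O1)–(O3). For any biduality $S\dashv S^\circ$, the formula $a(s,x)=s\cdot Dx$ gives an equivalence
$$\mathsf{SkOpMon}(M,S^\circ S)\simeq\mathsf{OplaxAct}(M;S).\tag{4.2}$$
This is [A18a, Theorem 6.7], which holds in every monoidal bicategory. For monoidales $M$ see also [LF07, Section 4].

For an opmonoidal arrow $D$ define
$$\varphi^D_x=D^0*1\colon DTx\to Dx,\qquad p^D_{x,y}=\varphi^D_x*1\colon D(Tx\odot y)\to Dx\otimes Dy.$$
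Opmonoidal cells commute with both. We omit the superscript when it is clear.

**Lemma 4.1.** *The cell $\varphi$ is an action of $T$ on $D$. With $\beta=(\mu_x\odot1)\circ\alpha_{u,Tx,y}$, the following equations hold.*

* (a) $(1\otimes\varphi_y)\circ D^2_{x,Ty}=D^2_{x,y}\circ D\sigma_{x,y}$.
* (b) $D^2_{x,y}\circ\varphi_{x\odot y}=p_{x,y}\circ D\alpha_{u,x,y}$.
* (c) $p_{x,y}\circ D(\lambda_x\odot1)=D^2_{x,y}$.
* (d) $(\varphi_x\otimes1)\circ p_{Tx,y}=p_{x,y}\circ D(\mu_x\odot1)$.
* (e) $(1\otimes\varphi_y)\circ p_{x,Ty}=p_{x,y}\circ D\sigma_{Tx,y}$.
* (f) $p_{x,y}\circ\varphi_{Tx\odot y}=p_{x,y}\circ D\beta$ and $D^0\circ\varphi_u=D^0\circ D\rho_u$.

*Proof.* By (O1) and (O2), $1*(D^0*1)=(D\rho*1)\circ D\alpha$, which is (a). Equation (b) is (O1) for the cells $D^0,1,1$.

The unit law for $\varphi$ is (O3). Its associative law is (a) at $x=u$, followed by $D^0\otimes1$. These two laws and the naturality of $D^2$ give (c) and (d). Equation (e) is (a) at $(Tx,y)$, followed by $\varphi_x\otimes1$.

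The first equation of (f) follows from (b) at $(Tx,y)$ and then (d). In the second, both sides equal $D^0*D^0$. ∎

### Normalising Arrows

**Definition 4.2.** Let $j\colon M\to E$ be an opmonoidal arrow from a right skew monoidale to a monoidale, with a right adjoint $g$. A cell $b\colon jw\to F$ is *universal* if its transpose $\bar b\colon w\to gF$ is invertible. We call $j$ *normalising* if the cells
$$j^0\colon ju\to n,\qquad\varepsilon_X*1\colon j(gX\odot y)\to X\otimes jy$$
are universal.

The name refers to the normalisation of a skew monoidal category by its $T$-algebras, studied in [Sz15] and, in dual form, in [LS14, Section 8]. Lack and Street prove a universal property of that construction in $\mathsf{Cat}$, assuming that tensoring on one side preserves reflexive coequalisers.

**Lemma 4.3.** *Let $j$ be normalising. The transpose of $\varphi^j$ is an isomorphism of monads $T\cong gj$, which identifies $\varphi^j$ with $\varepsilon j$. The fork (3.1) at $n$ and at $jx\otimes jy$ is isomorphic, respectively, to*
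$$jTu\overset{\varphi^j}{\underset{j\rho}{\rightrightarrows}}ju\xrightarrow{\ j^0\ }n,\qquad jT(Tx\odot y)\overset{\varphi^j}{\underset{j\beta}{\rightrightarrows}}j(Tx\odot y)\xrightarrow{\ p^j\ }jx\otimes jy.$$

*Proof.* If $b\colon jw\to F$ is universal, so is $b*1=(\varepsilon_F*1)\circ j(\bar b\odot1)$. Hence $j^0$, $\varphi^j$ and $p^j$ are universal. The transpose of an action $jT\to j$ is a morphism of monads $T\to gj$, so the first claim follows.

For universal $b$, the isomorphisms $\bar b$ and $T\cong gj$ turn the fork at $F$ into a fork $jTw\rightrightarrows jw\to F$. Its parallel cells are $\varphi^j_w$ and $j\gamma$, for some $\gamma$ satisfying $b\circ j\gamma=b\circ\varphi^j_w$. This equation determines $\gamma$, because its left side transposes to $\bar b\circ\gamma$. Lemma 4.1(f) identifies $\gamma$ in both cases. ∎

Normalising arrows arise from pseudoactions. In $\mathsf{Cat}$, the skew monoidal structure below is studied by Procházková [Pr25]; compare the skew warpings of [LS12].

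**Lemma 4.4.** *Let a monoidale $E$ have a pseudoaction $x\cdot X$ on $M$. Let $u\colon I\to M$ be such that $gX=u\cdot X$ has a left adjoint $j$. Then $x\odot y=x\cdot jy$ is a right skew monoidal structure with unit $u$, for which $j$ is normalising.*

*Proof.* Let $j^0$ and $j^2$ be the transposes of $1_u$ and of $\eta_x\cdot1_{jy}$. Put $\alpha=1\cdot j^2$, $\lambda=\eta$ and $\rho=1\cdot j^0$.

The transpose of $b*b'$ is $\bar b\cdot b'$. So for identity cells, both sides of (O1) transpose to $\eta_x\cdot j^2$, both sides of (O2) to $\eta_x\cdot j^0$, and both sides of (O3) to $\eta_x$. Letting these three equations act on a variable of $M$ gives the pentagon and the first two equations of (4.1). The last two equations of (4.1) are the definitions of $j^2$ and $j^0$. Finally, $j^0$ and $\varepsilon_X*1$ transpose to identities. ∎

## 5. Normalising Arrows and Opmonadicity

Throughout this section $j\colon M\to E$ is normalising and $N$ is a monoidale. We assume that $j$ is *stably opmonadic*, meaning that $1_{M^r}\,j\,1_{E^s}$ is opmonadic for $r+s\le2$. An equation between cells in at most three variables of $E$ can then be checked after substituting $jx,jy,jz$ for the variables.

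By (B3) and Lemma 4.3, each opmonoidal $D\colon M\to N$ has an *extension* $C_D\colon E\to N$. It is determined up to isomorphism by
$$(C_Dj,\ C_D\varphi^j)\cong(D,\varphi^D).$$
We consider two conditions on an arrow $C\colon E\to N$.

* **(E1)** $C$ is exact at $n$.
* **(E2)** $C(1\otimes j^0)\colon C(jx\otimes ju)\to Cjx$ is an epimorphism in $\mathcal M(M,N)$.

Suppose that $D=Cj$ is opmonoidal and that $C^2\colon C(X\otimes Y)\to CX\otimes CY$ is any cell with $C^2_{jx,jy}\circ Cj^2=D^2$. For $b\colon jw\to F$ and $b'\colon jw'\to F'$, naturality gives
$$C^2_{F,F'}\circ C(b*b')=Cb*Cb'.\tag{5.1}$$
In particular, let $C$ be opmonoidal and give $D=Cj$ the composite structure. Taking $b=j^0$ and $b'=1$ and applying $C^0\otimes1$ shows that $C\varphi^j=\varphi^D$. So $C$ is the extension of $D$.

The next proposition supplies the necessity in all our criteria. It assumes nothing about coequalisers in $\mathcal M$.

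**Proposition 5.1.** *Every opmonoidal arrow $C\colon E\to N$ satisfies (E1) and (E2).*

*Proof.* Put $D=Cj$. Let $F$ be $n$ or $jx$, and let $r=C(1_F\otimes j^0)$. We first show that $r$ is epimorphic.

By (O3), $s_y=j^2_{u,y}\circ j\lambda_y$ is a section of $j^0\otimes1_{jy}$. Hence
$$C^2_{F,jy}=(r\otimes1)\circ C^2_{F\otimes ju,\,jy}\circ C(1\otimes s_y).$$
Suppose that $h\circ r=h'\circ r$. Then $(h\otimes1)\circ C^2_{F,Y}$ and $(h'\otimes1)\circ C^2_{F,Y}$ agree at $Y=jy$. They are therefore equal, because $j$ and $1_Mj$ are opmonadic. Setting $Y=n$ and applying $1\otimes C^0$ gives $h=h'$. This proves (E2), and shows that $Cj^0$ is epimorphic.

For (E1), let $f\colon Du\to Z$ satisfy $f\circ\varphi_u=f\circ D\rho_u$. By Lemma 4.3 it remains to factor $f$ through $Cj^0$. Define
$$\psi_x=(f*1)\circ D\lambda_x\colon Dx\to Z\otimes Dx.$$
By Lemma 4.1(a),
$$(1\otimes\varphi_x)\circ\psi_{Tx}=(f*1)\circ D(\mu_x\circ\lambda_{Tx})=f*1.$$
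By the naturality of $\varphi$, Lemma 4.1(b), and the assumption on $f$,
$$\begin{aligned}\psi_x\circ\varphi_x&=(f\otimes1)\circ D^2_{u,x}\circ\varphi_{Tx}\circ DT\lambda_x\\&=((f\circ\varphi_u)*1)\circ D\alpha_{u,u,x}\circ DT\lambda_x\\&=(f*1)\circ D(\mu_x\circ T\lambda_x)=f*1.\end{aligned}$$
So $\psi$ is equivariant, and $\psi=\Psi j$ for a cell $\Psi_X\colon CX\to Z\otimes CX$. The cell $(1\otimes C^0)\circ\Psi_n$ is the required factorisation, since
$$(1\otimes C^0)\circ\Psi_n\circ Cj^0=(1\otimes D^0)\circ\psi_u=(f*D^0)\circ D\lambda_u=f\circ D(\rho_u\circ\lambda_u)=f.\qquad∎$$

**Lemma 5.2.** *Assume one of the following.*

* **(H1)** *$j^2$ is invertible.*
* **(H2)** *Composition on both sides preserves the reflexive coequalisers that exist.*

*Then, for all arrows $x,y,z$ into $M$, every $C\colon E\to N$ is exact at $jx\otimes jy$, and the cells $Cp^j_{x,y}$ and $C(1_{jx}\otimes p^j_{y,z})$ are epimorphic. Under (H2), every $C$ also satisfies (E1) and (E2).*

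*Proof.* Under (H1) we have $jx\otimes jy\cong j(x\odot y)$. The fork there is split by (B1), and $p^j$ is a split epimorphism.

Now assume (H2). By (B3) applied to identity arrows, the forks of $j$ and of $1_Mj$ are reflexive coequalisers in $\mathcal M(E,E)$ and $\mathcal M(ME,ME)$. By Lemma 4.3, all the forks and cells in question arise from these, up to isomorphism, by composing with arrows on both sides. ∎

### A Bicategorical Theorem

**Theorem 5.3.** *Let $j\colon M\to E$ be normalising and stably opmonadic, and assume (H1) or (H2). For every monoidale $N$, precomposition with $j$ is a fully faithful functor*
$$\mathsf{OpMon}(E,N)\to\mathsf{SkOpMon}(M,N).$$
*An opmonoidal arrow $D$ lies in its essential image if and only if $C_D$ satisfies (E1) and (E2). In particular, under (H2) the functor is an equivalence.*

*Proof.* **Full faithfulness.** Let $C,C'$ be opmonoidal, put $D=Cj$ and $D'=C'j$, and let $\gamma\colon D\to D'$ be an opmonoidal cell. It is equivariant, so $\gamma=\xi j$ for a unique $\xi\colon C\to C'$. By (5.1),
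$$C'^2\circ\xi_{jx\otimes jy}\circ Cp^j=p^{D'}\circ\gamma=(\gamma\otimes\gamma)\circ p^D=(\xi\otimes\xi)\circ C^2\circ Cp^j.$$
Also
$$C'^0\circ\xi_n\circ Cj^0=D'^0\circ\gamma_u=C^0\circ Cj^0.$$
The cells $Cp^j$ and $Cj^0$ are epimorphic by Lemma 5.2 and Proposition 5.1. So $\xi$ is opmonoidal.

**Necessity** of (E1) and (E2) is Proposition 5.1. For sufficiency, let $C=C_D$ satisfy both conditions. After transporting structure we may assume that $D=Cj$ and $\varphi^D=C\varphi^j$.

**The cell $C^2$.** By Lemmas 4.1(f), 4.3 and 5.2 there is a unique cell
$$\kappa_{x,y}\colon C(jx\otimes jy)\to Dx\otimes Dy\qquad\text{with}\qquad\kappa\circ Cp^j=p^D.$$
It is equivariant in $x$. Indeed, Lemma 4.1(d) for $j$ and for $D$ gives
$$\kappa_{x,y}\circ C(\varphi^j_x\otimes1)\circ Cp^j_{Tx,y}=p^D_{x,y}\circ D(\mu_x\odot1)=(\varphi^D_x\otimes1)\circ\kappa_{Tx,y}\circ Cp^j_{Tx,y},$$
and $Cp^j_{Tx,y}$ is epimorphic. Likewise it is equivariant in $y$, because Lemma 4.1(e) gives
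$$\kappa_{x,y}\circ C(1\otimes\varphi^j_y)\circ Cp^j_{x,Ty}=p^D_{x,y}\circ D\sigma_{Tx,y}=(1\otimes\varphi^D_y)\circ\kappa_{x,Ty}\circ Cp^j_{x,Ty}.$$

Therefore $\kappa$ extends along $1_Mj$. The extension is still equivariant in $x$, as this can be checked after restricting along $1_Mj$. So it extends further along $j1_E$, to a cell $C^2$ with $C^2_{jx,jy}=\kappa_{x,y}$. By Lemma 4.1(c) for $j$ and $D$ we have $\kappa\circ Cj^2=D^2$. Thus (5.1) is available.

**Coassociativity.** Consider the cell
$$q=\varphi^j_x*(\varphi^j_y*1_{jz})=((\varphi^j_x*\varphi^j_y)*1_{jz})\circ j\alpha$$
with target $jx\otimes jy\otimes jz$. Since $q=(1\otimes p^j_{y,z})\circ p^j_{x,Ty\odot z}$, the cell $Cq$ is epimorphic by Lemma 5.2. Applying (5.1) twice to each expression for $q$ gives
$$\begin{aligned}(1\otimes C^2)\circ C^2\circ Cq&=\varphi^D_x*(\varphi^D_y*1),\\(C^2\otimes1)\circ C^2\circ Cq&=((\varphi^D_x*\varphi^D_y)*1)\circ D\alpha.\end{aligned}$$
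These agree by (O1) for $D$. So $C^2$ is coassociative.

**The cell $C^0$.** By (E1) and Lemmas 4.1(f) and 4.3, there is a cell $C^0\colon Cn\to n$ with $C^0\circ Cj^0=D^0$. By (5.1),
$$(C^0\otimes1)\circ C^2_{n,jx}\circ C\varphi^j_x=D^0*1=C\varphi^j_x.$$
As $C\varphi^j_x$ is a split epimorphism, the left counit law holds.

For the right counit law put $b=\varphi^j_x*j^0=(1\otimes j^0)\circ p^j_{x,u}$. Then $Cb$ is epimorphic by (E2) and Lemma 5.2. By (5.1), and (O2) for $D$ and $j$,
$$(1\otimes C^0)\circ C^2_{jx,n}\circ Cb=\varphi^D_x*D^0=\varphi^D_x\circ D\rho_{Tx}=Cb.$$
Hence $C$ is opmonoidal, and $Cj=D$ as opmonoidal arrows. ∎

## 6. Oplax Actions

Fix $R\dashv R^\circ$ and $i\dashv i^*$, and put $E=R^\circ R$. The opposite adjunction consists of $i_\circ=(1i^*)n$ and $i^\circ=e(i1)$. Put $j=i_\circ1$ and $g=i^\circ1$. We recall the following from [A18a, Lemma 4.12, Proposition 5.5, Example 7.6]; none of it uses friendliness.

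* $R$ is a right skew monoidale with product $i^*1$ and unit $u=i$. Up to an interchange isomorphism, $\rho$ is $\epsilon\colon ii^*\to1$.
* The arrow $j$ is opmonoidal. The cell $j^0$ is the transpose of an isomorphism $u\cong gn$, and it is also isomorphic to $(1\epsilon)n$.
* The cell $j^2$ is obtained from an isomorphism $x\odot y\cong x\cdot jy$ and the interchange isomorphism $\chi\colon j(x\cdot Y)\cong jx\otimes Y$. Under the first isomorphism, $\alpha$ and $\rho$ become $1\cdot j^2$ and $1\cdot j^0$.

There is also an interchange isomorphism $\chi'\colon gX\cdot Y\cong g(X\otimes Y)$. The counit $\varepsilon$ involves only the first factor of $R^\circ RR^\circ R$, while the product involves only the middle two. So the naturality of interchange gives
$$(\varepsilon_X\otimes1_Y)\circ\chi=\varepsilon_{X\otimes Y}\circ j\chi'.\tag{6.1}$$
Taking $Y=jy$ shows that $\varepsilon_X*1$ is universal. Thus $j$ is normalising, and it satisfies (H1).

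The following contains Theorem 2.1.

**Theorem 6.1.** *Let $R$ be admissible, let $i_\circ$ be opmonadic, and let $S\dashv S^\circ$ be a biduality. Then $\Phi_S$ is fully faithful. An oplax action with transpose $D$ lies in its essential image if and only if $C_D$ is exact at $n$ and $D\epsilon$ is an epimorphism.*

*Proof.* By admissibility $j$ is stably opmonadic. Since $(1\otimes j^0)\circ j^2=j\rho$ and $j^2$ is invertible, (E2) says that $D\epsilon$ is epimorphic. Apply Theorem 5.3 and (4.2). ∎

As a sufficient condition, friendliness can now be cut down to the preservation of a single coequaliser.

**Corollary 6.2.** *In the situation of Theorem 6.1, suppose that every arrow with source $R^\circ R$ is exact at $n$. Then $\Phi_S$ is an equivalence. This applies if $\mathcal M$ is opmonadic-friendly, and also if $j^0$ is a split epimorphism.*

*Proof.* Condition (E1) is assumed. Exactness of $1D\colon R^\circ R\to R^\circ S^\circ S$ at $n$ shows that $(1D)(1\epsilon)n$ is epimorphic. This cell is the transpose of $D\epsilon$, so (E2) holds too.

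The friendly case follows from Lemma 5.2. For the last case, put $Q=i_\circ i^\circ$. Under $\mathcal M(I,R^\circ R)\simeq\mathcal M(R^\circ,R^\circ)$, the fork at $n$ corresponds to the fork
$$QQ\rightrightarrows Q\to1\tag{6.2}$$
of $i_\circ\dashv i^\circ$. If $Q\to1$ has a section $s$, then $s$ and $sQ$ split this fork. ∎

### Other Skew Monoidales

**Example 6.3.** Let $\mathcal M$ be autonomous, and let $h\colon K\to R^\circ$ be any opmonadic arrow, with right adjoint $h^*$. Apply Lemma 4.4 to the pseudoaction $1e1$ on $KR$, with $u=(h^*1)n$. Then $g\cong h^*1$, $j=h1$, and $j^2$ is an interchange isomorphism. So Theorem 5.3 applies.

In $\mathcal V\text{-}\mathsf{Prof}$, (H2) holds, and by (B4) we may take $K$ to be the discrete $\mathcal V$-category on the objects of $R$. For *every* small $\mathcal V$-category $R$ this gives
$$\mathsf{OpMon}(R^\circ R,S^\circ S)\simeq\mathsf{OplaxAct}(KR;S).$$

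*Proof of Theorem 2.4.* Let $F\dashv U\colon E_B\to R^\circ R$ be the Eilenberg–Moore adjunction. The object $E_B$ is a monoidale and $U$ is strong monoidal [DS04, Section 3]. So $E_B$ acts on $R$ by $x\cdot UX$.

With $u=i$, the arrow $u\cdot UX=gUX$ has left adjoint $Fj$. Lemma 4.4 therefore yields the skew monoidale $R_B$, with unit $i$ and product $x\cdot Bjy$ as in [LS12]. It also shows that $Fj$ is normalising.

Since $U$ is monadic, $FUFU\rightrightarrows FU\to1$ is a reflexive coequaliser in $\mathcal M(E_B,E_B)$. Composition preserves it, so each $\mathcal M(F,A)$ is conservative. Each $\mathcal M(j,A)$ is conservative too. By (B4), $Fj$ is opmonadic, and it is stably so by friendliness. Now apply Theorem 5.3 under (H2), and (4.2). ∎

### Separable Algebras

In this subsection $k$ is a field, $R$ is a finite-dimensional $k$-algebra, and $\mathcal M=\mathsf{Mod}_k^{\rm co}$. An unadorned $\otimes$ is taken over $k$. We regard arrows as cocontinuous linear functors between categories of right modules. **Cells are written in their $\mathsf{Mod}_k$ direction.** Thus opmonoidal arrows appear as lax monoidal functors, and (E1) and (E2) concern an equaliser and a monomorphism.

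Let $R^*=\operatorname{Hom}_k(R,k)$, with $(\omega r)(s)=\omega(rs)$. The functor $i=-\otimes R^*$ is right adjoint to the forgetful functor $i^*$, so $i\dashv i^*$ in $\mathcal M$. The arrow $i_\circ$ is the left regular module, and precomposition with it forgets an $R^\circ$-action. That functor is conservative, exact and a left adjoint, hence comonadic. So $i_\circ$ is opmonadic in $\mathcal M$.

We have $x\odot y=x\otimes y$, $u=R^*$ and $jx=R\otimes x$. In terms of dual bases $e_a,e^a$ of $R$ and $R^*$,
$$\lambda(\omega\otimes m)=\omega(1)m,\qquad\rho(m)=\sum_a me_a\otimes e^a,\qquad j^0(1)=\sum_a e_a\otimes e^a.$$

**Lemma 6.4.** *Let $L$ be a finite-dimensional left $R$-module with $L^\vee=\operatorname{Hom}_R(L,R)\ne0$. Then $Dx=L^\vee\otimes(x\otimes_RL)$ is an opmonoidal arrow $R\to k$ in $\mathcal M$. Its extension satisfies (E1) if and only if the map*
$$\nu\colon L^\vee\otimes_RL\to\operatorname{End}_R(L^\vee),\qquad\nu(f\otimes l)(f')=f\,f'(l),$$
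*is bijective. It satisfies (E2) if and only if $L^\vee$ separates the points of $L$. If it satisfies both, then $L$ is projective.*

*Proof.* Define
$$D^2\big((f\otimes m\otimes l)\otimes(f'\otimes m'\otimes l')\big)=f\otimes(mf'(l)\otimes m')\otimes l'.$$
This is associative: both triple products are $f\otimes(mf'(l)\otimes m'f''(l')\otimes m'')\otimes l''$.

The pairing $(\omega\otimes l,f)\mapsto\omega(f(l))$ identifies $R^*\otimes_RL$ with the $k$-dual of $L^\vee$. Hence
$$Du=\operatorname{End}_k(L^\vee),\qquad D(x\odot u)=\operatorname{Hom}_k(L^\vee,L^\vee\otimes x),\qquad D(u\odot x)=\operatorname{Hom}_k(R,Dx).$$
For $\theta\in Du$ and $d=f\otimes m\otimes l$ the definitions give
$$\begin{aligned}D^2(d\otimes\theta)(f')&=f\otimes m\,\theta(f')(l),\\ D\rho(d)(f')&=f\otimes m\,f'(l),\\ D^2(\theta\otimes d)(s)&=\theta(fs)\otimes m\otimes l,\end{aligned}$$
and $D\lambda$ is evaluation at $s=1$. So (O2) and (O3) hold with $D^0=\mathrm{id}_{L^\vee}$.

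Put $CX=L^\vee\otimes_RX\otimes_RL$. Then $Cj=D$, and both $\varphi^D$ and $C\varphi^j$ send $d$ to $(s\mapsto fs\otimes m\otimes l)$. So $C$ is the extension of $D$.

The maps $\varphi_u$ and $D\rho_u$ send $\theta$ to $(s,f')\mapsto\theta(f')s$ and to $(s,f')\mapsto\theta(f's)$ respectively. Their equaliser is $\operatorname{End}_R(L^\vee)$, and $Cj^0$ is $\nu$. This identifies (E1). Condition (E2) says that $D\rho$ is injective at $x=R$. By the formula for $D\rho$, this means that $L^\vee$ separates points.

Suppose both hold, and write $\mathrm{id}=\nu(\sum_c f_c\otimes l_c)$. Then $f'(l)=f'(\sum_c f_c(l)l_c)$ for all $f'$ and $l$. Hence $l=\sum_c f_c(l)l_c$, and $L$ is projective by the dual basis lemma. ∎

*Proof of Theorem 2.2.* If $R$ is separable, its bimodules are semisimple, so the injection $j^0$ splits. Corollary 6.2 then gives (1). Clearly (1) implies (2).

Assume (2). Let $k'$ be a finite extension of $k$, put $R'=R\otimes k'$, and let $L$ be a finite-dimensional left $R'$-module. Apply Lemma 6.4 over $k'$ to $L\oplus R'$, obtaining $D'$ with extension $C'$.

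Extension of scalars is strong monoidal and restriction of scalars is lax monoidal. So $Dx=D'(x\otimes k')$ is an opmonoidal arrow $R\to k$ in $\mathcal M$, with extension $CX=C'(X\otimes k')$. The diagrams in (E1) and (E2) for $C$ are those for $C'$, viewed over $k$. By (2) and Theorem 6.1 both conditions hold, so $L$ is projective. Thus $R\otimes k'$ is semisimple for every finite extension $k'$, which means that $R$ is separable. ∎

**Example 6.5.** Neither condition in Theorem 6.1 implies the other.

* Let $R=k[t]/(t^2)$ and $L=k$. Then $L^\vee$ separates points but $\nu=0$, so only (E1) fails. Here $R^*\cong R$, so $i$ is opmonadic as well as $i_\circ$.
* Let $R$ be the algebra of upper triangular $2\times2$ matrices. Let $L=L_0\oplus L_1$ be the sum of its two simple modules, with $L_0$ the projective one. Then $L_1^\vee=0$ and $L^\vee\otimes_RL\cong\operatorname{Hom}_R(L_0,L)=k$. So $\nu$ is bijective, and only (E2) fails.

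### The Necessity of Opmonadicity

*Proof of Theorem 2.3.* Both bicategories are opmonadic-friendly, so (1) implies (2). Clearly (2) implies (3). Assume (3).

**The case of $\mathsf{Mod}_k$.** Here $i$ is a finitely generated projective right $R$-module $P$. We have $i_\circ=P^\vee=\operatorname{Hom}_R(P,R)$ and $jx=P^\vee\otimes_kx$. Let $J$ be the trace ideal of $P$, and put $S=R/J$.

The functor $CX=S\otimes_RX\otimes_RS$ is opmonoidal, being left adjoint to the lax monoidal restriction of bimodules. Since $JP^\vee=P^\vee$, we have $Cj=0$. So $\Phi_S$ inverts the opmonoidal cell $0\to C$. By (3), $S\cong C(R)=0$. Thus $J=R$, so $P^\vee$ is a generator and precomposition with $i_\circ$ is conservative. By (B4), $i_\circ$ is opmonadic.

**The case of $\mathcal V\text{-}\mathsf{Prof}$.** Regard arrows as cocontinuous $\mathcal V$-functors between presheaf categories. Let $\mathcal E$ and $\mathcal N$ be the monoidal $\mathcal V$-categories of presheaves on $R^\circ R$ and on $S^\circ S$, where $S$ is chosen below. The left adjoint $i$ is an object of the Cauchy completion of $R$. After replacing $R$ by an equivalent object of $\mathcal V\text{-}\mathsf{Prof}$, we may assume that it is an object of $R$. Then $j$ preserves representables.

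Let $Z$ be the coequaliser of $jgjgn\rightrightarrows jgn$, and let $\zeta\colon Z\to n$ be the comparison. The functor $g$ is cocontinuous and splits this fork, so $g\zeta$ is invertible. We shall prove that $\zeta$ is invertible.

Let $\mathcal W=\mathcal V\times\mathcal V$ be the monoidal $\mathcal V$-category of objects graded by the monoid $(\{0,1\},\max)$. The pair $(n,Z)$ is a graded monoid in $\mathcal E$, whose only nontrivial multiplication is $\zeta\otimes1\colon Z\otimes Z\to Z$. The pair $(1,\zeta)$ is a morphism from it to the graded monoid $(n,n)$. Therefore
$$GX=(\mathcal E(X,n),\mathcal E(X,Z)),\qquad G'X=(\mathcal E(X,n),\mathcal E(X,n))$$
are opmonoidal $\mathcal V$-functors $\mathcal E\to\mathcal W^{\rm op}$, and $\zeta$ induces an opmonoidal transformation $G'\to G$.

Choose a small full monoidal subcategory $\mathcal E'\subseteq\mathcal E$ containing the representables. Choose a small full monoidal subcategory $S\subseteq\mathcal W^{\rm op}$ containing $G\mathcal E'$ and $G'\mathcal E'$. Sending $s$ to the profunctor represented by $-\otimes s$ defines a strong monoidal, conservative $\mathcal V$-functor $S\to\mathcal N$. By composition we obtain opmonoidal $\mathcal V$-functors $F,F'\colon\mathcal E'\to\mathcal N$ and an opmonoidal transformation $F'\to F$.

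Let $C\colon\mathcal E\to\mathcal N$ be the cocontinuous $\mathcal V$-functor agreeing with $F$ on representables. As it is a left Kan extension, there is a canonical transformation $\tau\colon C|_{\mathcal E'}\to F$. Put $C^0=F^0\circ\tau_n$. Put $C^2=F^2\circ\tau$ on pairs of representables, and extend by cocontinuity. Then $(\tau\otimes\tau)\circ C^2=F^2\circ\tau$ on all of $\mathcal E'$, because $C(X\otimes Y)$ is left Kan extended from representables.

The opmonoidal axioms for $C$ need only be checked on representables, where they now follow from those for $F$. The construction is natural in $F$. So we obtain a cell $\xi\colon C'\to C$ in $\mathsf{OpMon}(R^\circ R,S^\circ S)$. For representable $X$, the component $\xi_X$ is invertible exactly when $\mathcal E(X,\zeta)$ is.

For an object $b$ of $R$, the map $\mathcal E(jb,\zeta)\cong(g\zeta)(b)$ is invertible. So $\Phi_S(\xi)$ is invertible. By (3), $\xi$ is invertible, and hence so is $\zeta$.

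It follows that (6.2) is a coequaliser. Composition preserves it, so precomposition with $i_\circ$ is conservative. By (B4), $i_\circ$ is opmonadic. ∎

## 7. Comodules for Opmonoidal Arrows

We return to a general $\mathcal M$ and the notation at the start of Section 6, identifying $x\odot y$ with $x\cdot jy$. Let $C\colon R^\circ R\to S^\circ S$ be opmonoidal and put $D=Cj$.

A *$C$-comodule* is an arrow $V\colon R\to S$ with a cell $\bar\delta_{x,X}\colon V(x\cdot X)\to Vx\cdot CX$ such that
$$(\bar\delta_{x,X}\cdot1)\circ\bar\delta_{x\cdot X,Y}=(1\cdot C^2)\circ\bar\delta_{x,X\otimes Y},\qquad(1\cdot C^0)\circ\bar\delta_{x,n}=1.\tag{7.1}$$
A *morphism of oplax actions* from $i^*1$ to $\Phi_S(C)$ is an arrow $V$ with a cell $\delta_{x,y}\colon V(x\odot y)\to Vx\cdot Dy$ such that
$$(\delta_{x,y}\cdot1)\circ\delta_{x\odot y,z}\circ V\alpha=(1\cdot D^2)\circ\delta_{x,y\odot z},\qquad(1\cdot D^0)\circ\delta_{x,u}=V\rho_x.\tag{7.2}$$
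Each kind of structure forms a category, whose arrows are the cells $V\to V'$ that commute with the coactions.

**Theorem 7.1.** *Let $R$ be admissible and let $i$ be opmonadic. Then $\delta_{x,y}=\bar\delta_{x,jy}$ defines an isomorphism between these two categories.*

*Proof.* Put $P=ju$. By (6.1) at $n$, the cell $\varepsilon_X\colon jgX\to X$ is isomorphic over $X$ to $j^0\otimes1\colon P\otimes X\to X$. The cell $\epsilon_x$ is isomorphic over $x$ to $\rho_x=1\cdot j^0\colon x\cdot P\to x$. Consequently the fork
$$V(x\cdot P\cdot P\cdot X)\rightrightarrows V(x\cdot P\cdot X)\to V(x\cdot X)$$
has two descriptions. It is the arrow $V(x\cdot X)$ composed with the fork of $i1_E$, and it is also that arrow composed with the fork of $1_Rj$.

By the first description and (B3), it is a coequaliser. By the second description and (B2), restriction along $1_Rj$ is a bijection from cells with source $V(x\cdot X)$ to $T$-equivariant cells with source $V(x\odot y)$. This does not require $j$ to be opmonadic.

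Restricting (7.1) gives (7.2). Conversely, let $\delta$ satisfy (7.2). Its two equations give
$$(1\cdot\varphi^D_y)\circ\delta_{x,Ty}=(V\rho_x\cdot1)\circ\delta_{x\odot u,y}\circ V\alpha=\delta_{x,y}\circ V\sigma_{x,y},$$
and $\sigma_{x,y}=1\cdot\varphi^j_y$. So $\delta$ is equivariant, and it extends uniquely to a cell $\bar\delta$.

The counit law in (7.1) holds after precomposition with $V\rho_x$, by (7.2). That cell is epimorphic because $i$ is opmonadic, so the counit law holds.

For coassociativity, consider the cells $V(x\cdot\varepsilon_X\cdot Y)$ and $V(x\cdot jy\cdot\varepsilon_Y)$. They are isomorphic to $V(\rho_x\cdot X\cdot Y)$ and $V(x\cdot j\rho_y\cdot Y)$ respectively. They are therefore epimorphic, because $i1_{EE}$ and $1_Ri1_E$ are opmonadic. By naturality it suffices to check coassociativity at $X=jy$ and $Y=jz$. There it is the first equation of (7.2), since $j^2$ is invertible.

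Finally, restriction is injective on cells with source $V(x\cdot X)$. So a cell $V\to V'$ commutes with the coactions $\bar\delta$ if and only if it commutes with the coactions $\delta$. ∎

*Proof of Theorem 2.5.* Theorem 7.1 identifies (1) with (2). For (2) and (3) we use [A18a, Theorem 7.14], which does not assume friendliness. It states that if $i$ is opmonadic and $a\colon SR\to S$ is an oplax action, then precomposition with $i$ is an equivalence from the morphisms of oplax actions $i^*1\to a$ to the comodules $I\to S$ for the comonad $a(1i)$. ∎
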